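\documentclass[11pt]{article}
\usepackage{jheppub,amsmath,amssymb}

\newcommand\mg{\mathfrak{g}}
\newcommand\mF{\mathcal{F}}
\newcommand\mH{\mathcal{H}}
\newcommand\mM{\mathcal{M}}
\newcommand\mW{\mathcal{W}}
\newcommand\mD{\mathcal{D}}
\newcommand\mG{\mathcal{G}}
\newcommand\mP{\mathcal{P}}
\newcommand\mR{\mathcal{R}}
\newcommand\mY{\mathcal{Y}}
\newcommand\sA{\mathsf{A}}
\newcommand\sB{\mathsf{B}}
\newcommand\sd{\mathsf{d}}
\newcommand\sz{\mathsf{z}}
\newcommand\sw{\mathsf{w}}
\newcommand\hN{\hat{N}}
\newcommand\ri{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\title{Non-perturbatively exact partition functions of ABJM theory on Seifert manifolds from K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the $\mathrm{U}(N)_k\times\mathrm{U}(N)_{-k}$ ABJM theory on a circle bundle over a Riemann surface. At the universal twist and for $k=1,2,4$, we compute exactly, for every $N$, the modulus of the contribution of the Bethe vacuum dual to AdS-Taub-Bolt. The Bethe equations describe a rational curve on a K3 surface, which forces the surface to have complex multiplication. The fibering operator is then given by an Eisenstein series, and the handle-gluing operator by a higher Green's function. This derives the all-order $1/N$ formula and the conjectured modular completion of the twisted superpotential, both previously inferred from numerics. It also gives the complete instanton series of the topologically twisted index, for which no closed form was known. At $k=2,4$ the formulas extend to all other regular Bethe vacua.}

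\begin{document}
\maketitle

\section{Introduction}

Localization reduces supersymmetric partition functions of ABJM theory \cite{ABJM} to finite-dimensional problems, whose exact solutions tell us what the dual M-theory path integral must produce. For the three-sphere this program is far advanced. The perturbative series sums to an Airy function \cite{FHM,MP}, and at $k=1,2$ there is a closed-form proposal that includes all instantons \cite{CGM}.

Much less has been derived for the circle bundle $\mM_{\mg,p}$ of degree $p$ over a surface of genus $\mg$. Its partition function is a sum over Bethe vacua \cite{CKW}, and $p=0$ gives the topologically twisted index (TTI). The relevant vacuum was found at leading order in large $N$ in \cite{BHZ} and used for $p\neq0$ in \cite{TW}. Hong \cite{Hong} obtained its contribution to all orders in $1/N$, up to a constant and exponentially small terms. The inputs were expressions for the TTI and the twisted superpotential that had been fitted to numerical solutions \cite{BHR,BCHR}.

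The constants have since been reconstructed from high-precision data \cite{Hong26,Hos1,Hos2}. At the universal twist and $k=1,2,4$, Hosseini conjectured that the exponentially small part of the superpotential comes from an Eisenstein series, and posed its derivation as an open problem \cite{Hos1}. For the TTI at these levels he reconstructed between 15 and 17 instanton orders and reduced them to two generating functions. He conjectured a formula for one, and the other remained unidentified \cite{Hos2}. The one-instanton term has been computed in M-theory \cite{BGPS}. The Bethe equations have also been solved algebraically at small rank \cite{small}, and further vacua have been found numerically in the ADHM theory \cite{PZZ}.

In this paper we solve both problems left open in \cite{Hos1,Hos2}. The main result is (\ref{main})--(\ref{main1}), which replaces the universal-twist formula of \cite{Hong} at $k=1,2,4$ by an identity valid for all $N$, $\mg$ and $p$. No fitted input is used. Like \cite{Hong}, we compute the modulus of the contribution of one vacuum at a time. For other levels and real chemical potentials we prove only that the vacuum exists and is unique.

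Our tools come from the theory of regulators. Their relation to Eisenstein series on toric K3 families is developed in \cite{DK08}. Their relation to the higher Green's functions of \cite{GZ} is developed in \cite{Mellit,DK25}. What we add is the link between these objects and the Bethe equations.

Section \ref{sec:Bethe} reviews the Bethe formulation and constructs the vacuum. Section \ref{sec:K3} maps it to a K3 surface. Section \ref{sec:eval} evaluates the partition function. Sections \ref{sec:holo} and \ref{sec:disc} contain comments on holography and open questions. Three calculations are given in the appendices.

\section{Bethe formulation for ABJM theory}\label{sec:Bethe}

\subsection{Building blocks}

We use the conventions of \cite{Hong} with $R$-symmetry holonomy $\nu_R=\frac12$. The case $\nu_R=-\frac12$ follows by $p\to-p$. The chemical potentials obey $\Delta_a>0$ and $\sum_{a=1}^4\Delta_a=1$, and the fluxes obey $\sum_a\mathfrak n_a=2(1-\mg)$. The partition function is
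\begin{equation}
Z_{\mM_{\mg,p}}=\sum_{\text{vacua}}\mF^{\,p}\,\mH^{\mg-1}\prod_{a=1}^4\Pi_a^{\frac{1-\mg}2-\mathfrak n_a}\,.\label{Z}
\end{equation}
Set $u_{ij}=u_{1,i}-u_{2,j}$ and $\theta_a(u)=\sigma_au+\Delta_a$ with $\sigma_a=(1,1,-1,-1)$. Up to real linear terms, the twisted superpotential is
\begin{equation}
\mW=\frac k2\sum_i(u_{1,i}^2-u_{2,i}^2)+\sum_{a,i,j}\bigg[\frac{\mathrm{Li}_2(e^{2\pi\ri\theta_a(u_{ij})})}{(2\pi\ri)^2}+\frac14B_2(\theta_a(u_{ij}))\bigg]\,.
\end{equation}
The vacua solve $\Pi_{r,i}\equiv\exp(2\pi\ri\,\partial\mW/\partial u_{r,i})=1$. At the universal twist $\Delta_a=\frac14$, and with $x_{r,i}=e^{2\pi\ri u_{r,i}}$,
\begin{equation}
\begin{gathered}
\mF=e^{2\pi\ri(\mW-u\cdot\partial\mW)}\,,\qquad|\Pi_a|=\prod_{i,j}|2\sin\pi\theta_a(u_{ij})|^{-1}\,,\\
|\mH|=\frac{|\det\partial^2\mW|\,\prod_a|\Pi_a|^{-1/2}}{\prod_r\prod_{i\neq j}|1-x_{r,i}/x_{r,j}|}\,.
\end{gathered}\label{blocks}
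\end{equation}

\subsection{The principal Bethe vacuum}

The vacuum used in \cite{Hong} lies in the convex domain where all $\re\theta_a(u_{ij})$ are positive. After a common shift of the $u_{r,i}$ by $\frac1{2k}$ when $N$ is even, it solves
\begin{equation}
ku_{1,i}+\sum_jL(u_{ij})=I_i\,,\qquad-ku_{2,j}-\sum_iL(u_{ij})=I_j\,,\label{logBAE}
\end{equation}
where $I_i=\frac{N+1}2-i$ and $L=\frac{\ri}{2\pi}\sum_a\sigma_a\log\sin\pi\theta_a$. We now show that \emph{for all $N$, $k>0$ and $\Delta_a$, this domain contains exactly one solution}. We call it the principal vacuum. The argument uses positivity in the spirit of \cite{YY}.

\paragraph{Uniqueness.} With $t=\im u$ we have
\begin{equation}
\im L'(u)=\frac12\sum_a\psi(\re\theta_a)\,,\qquad\psi(\theta)=\frac{\sin2\pi\theta}{\cosh2\pi t-\cos2\pi\theta}\,.
\end{equation}
This is positive if no $\re\theta_a$ exceeds $\frac12$. If one does, it is still positive, because $\psi(1-\theta)=-\psi(\theta)$ and $\psi$ is strictly subadditive on $(0,\frac12)$, where $\psi(\theta)/\theta$ decreases.

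Let $\mathbb B$ be the Hessian of $\mW$, or its average along a segment in the domain. Then $\im(c^\dagger\mathbb Bc)$ is a positive combination of the $|c_{1,i}-c_{2,j}|^2$. A null vector $c$ therefore has equal components, and the Chern-Simons term forces them to vanish. So $\partial\mW$ is injective and has invertible derivative.

\paragraph{Existence.} Replace $I_i$ by $sI_i$ with $0\le s\le1$. At $s=0$ there is a solution with all $u_{r,i}$ equal and imaginary. The set of $s$ admitting a solution is open, so it suffices to show that solutions stay in a compact set.

Uniqueness implies $u_{2,i}=-u_{1,i}^*$. Writing $u_{1,i}=\xi_i+\ri t_i$, the domain becomes
\[
-\min(\Delta_1,\Delta_2)<2\xi_i<\min(\Delta_3,\Delta_4)\,.
\]
The imaginary part of (\ref{logBAE}) reads $kt_i+\sum_j\im L(u_{ij})=0$. Here $\im L(u_{ij})$ can tend to $+\infty$ only if $\xi_i$ tends to its upper bound, and to $-\infty$ only if $\xi_i$ tends to its lower bound.

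Suppose $t_i\to-\infty$ for a set $S$ of $m>0$ indices, the other $t_j$ being bounded below. Then the $\xi_i$ with $i\in S$ tend to a positive number. Now $\re L(u_{ij})$ is antisymmetric in $i,j$ and tends to $\frac12$ as $t_i-t_j\to-\infty$. Summing the real part of (\ref{logBAE}) over $S$ gives the contradiction
\begin{equation}
k\sum_{i\in S}\xi_i+\frac{m(N-m)}2+o(1)=s\sum_{i\in S}I_i\le\frac{m(N-m)}2\,.
\end{equation}
The case $t_i\to+\infty$ is the same. With the $t_i$ bounded, no $\xi_i$ can approach a bound, since the term $j=i$ would diverge with nothing to cancel it.

\subsection{The universal twist}

From now on $\Delta_a=\frac14$. A star denotes complex conjugation, and \emph{a bar denotes $x\to-x$}. With $\omega=e^{\ri\pi/4}$, define $a_i=\omega x_{1,i}$, $b_j=x_{2,j}/\omega$ and
\begin{equation}
A=\prod_i(a_i-x)\,,\quad B=\prod_j(b_j-x)\,,\quad f=\frac A{\bar A}\,,\quad g=\frac B{\bar B}\,,\quad\sA=A\bar A\,,\quad\sB=B\bar B\,.\label{fg}
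\end{equation}
The Bethe equations become
\begin{equation}
g(a_i)^2=-(a_i/\omega)^k\,,\qquad f(b_j)^2=-(\omega b_j)^k\,.\label{BAE}
\end{equation}
Since $L$ is now odd, uniqueness also gives $u_{r,N+1-i}=-u_{r,i}$. The principal vacuum thus obeys
\begin{equation}
b_i=a_i^*\,,\qquad0<\arg a_i<\frac\pi2\,,\qquad\{a_i\}=\{\ri/a_i\}\,.\label{positive}
\end{equation}
Its four $|\Pi_a|$ are equal, so the fluxes drop out of the modulus of its term in (\ref{Z}).

On any vacuum $\partial\mW$ is real, so $\log|\mF|=-2\pi(\im\mW-\im u\cdot\re\partial\mW)$. Real quadratic polynomials cancel in this combination, and each dilogarithm becomes the Bloch-Wigner function $D_2$:
\begin{equation}
\log|\mF|=\frac1\pi\sum_{i,j}\big[D_2(a_i/b_j)-D_2(-a_i/b_j)\big]\,.\label{BW}
\end{equation}
We will also use
\begin{equation}
\alpha=\prod_i|a_i|\,,\quad\beta=\prod_j|b_j|\,,\quad r=\prod_{i,j}|a_i^2-b_j^2|\,,\quad r_A=\prod_{i,j}|a_i+a_j|\,,\quad r_B=\prod_{i,j}|b_i+b_j|\,.
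\end{equation}

\section{Bethe vacua and K3 surfaces}\label{sec:K3}

We take $k=2$ or $4$ until subsection \ref{sec:one}, and write $\hN=N-\frac k{24}+\frac2{3k}$.

\subsection{A conserved quantity}

With $z=fg$ and $w=f/g$, define
\begin{equation}
H(x,f,g)=\begin{cases}x(z^{-1}-z)-\ri x^{-1}(w-w^{-1})&(k=2)\\x^2(z+z^{-1}-2)-x^{-2}(w+w^{-1}-2)&(k=4)\end{cases}\,.\label{H}
\end{equation}
At fixed $x$ this has the familiar form of the relativistic Toda Hamiltonian. It is invariant under $\iota:(f,g)\to(-f,-g)$ and under $\iota':(x,f,g)\to(-x,1/f,1/g)$.

Consider a vacuum for which the $2N$ numbers $a_i^2,b_j^2$ are distinct, and substitute (\ref{fg}) into $H$. The equations (\ref{BAE}) say precisely that the residues at $a_i$ and $b_j$ vanish. The residues at $-a_i$ and $-b_j$ then vanish by $\iota'$. There is no pole at $x=0,\infty$ because $z=w=1$ there. Hence
\begin{equation}
H(x,f(x),g(x))=v_0\label{v0}
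\end{equation}
is constant, and the vacuum defines a rational curve $C$ on the surface $H=v_0$.

Write $H=c_+g+c_0+c_-/g$, $H_f=f\partial_fH$ and $H_g=g\partial_gH$. On the surface $H=v$,
\begin{equation}
H_g^2=(v-c_0)^2-4c_+c_-=\begin{cases}v^2+4(x^2-x^{-2})-4\ri(f^2+f^{-2})&(k=2)\\v^2-8+4v(x^2-x^{-2})+4(f^2+f^{-2})&(k=4)\end{cases}\,,\label{Hg}
\end{equation}
and $H_f^2$ follows by $f\to g$, $\ri\to-\ri$. So the surface is birational to a double cover of $\mathbb P^1\times\mathbb P^1$ branched along a curve of bidegree $(4,4)$. It is a K3 surface, with holomorphic form $\Omega=d\log x\wedge d\log f/H_g$.

Our model $S_v$ is obtained by normalizing the closure in $(\mathbb P^1)^3$ and resolving the four nodes at $x,f\in\{0,\infty\}$. The fiber over $x=0$ consists of two lines $L_0^\pm$ joined by two exceptional conics, and likewise over $x=\infty$. We label the lines so that $C$ meets $L_0^+$ and $L_\infty^+$. The family degenerates only at the critical values of $H$, which are the zeros of
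\begin{equation}
\mD(v)=v^4+256\quad(k=2)\,,\qquad\mD(v)=v^2(v^2+64)\quad(k=4)\,.
\end{equation}
We call the vacuum \emph{regular} if, in addition, $\mD(v_0)\neq0$ and $H_g$ has no common zero with $v_0-c_0$ on $C$. At $k=2$ the last condition says $v_0\neq0$.

A symplectic involution of a K3 surface has trace $6$ on $H^2$ \cite{Nikulin}. The classes invariant under $\iota$ and $\iota'$ therefore form a space of dimension $10$. Seven of them are algebraic for every $v$:
\begin{itemize}
\item the fibers $D_x,D_f,D_g$ of $x,f,g$, which have square zero, with $D_x\cdot D_f=D_x\cdot D_g=2$ and $D_f\cdot D_g=k$;
\item the differences $L_0=L_0^+-L_0^-$ and $L_\infty=L_\infty^+-L_\infty^-$, which have square $-4$;
\item the sum of the two conics over $x=0$, and the same over $x=\infty$.
\end{itemize}
Let $T$ be their three-dimensional orthogonal complement among the invariant classes, and let $\gamma$ be the projection of $C$ to $T$. The curve $C$ has degrees $(1,N,N)$ and misses the conics, so
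\begin{equation}
C+\iota C=2\gamma+\Big(N-\frac k4\Big)D_x+\frac12(D_f+D_g)-\frac12(L_0+L_\infty)\,.\label{class}
\end{equation}
The curves $C$ and $\iota C$ are disjoint, smooth and rational, so the left side has square $-4$. This gives
\begin{equation}
-\gamma^2=N+\frac12-\frac k8=\hN\,.\label{height}
\end{equation}
The shifted rank found numerically in \cite{BHR} is thus a self-intersection number.

\subsection{Periods}

Set $h=8/k$, and $J_c=256,64$ for $k=2,4$. At large $v$ the locus $\mathbb T=\{|x|=|z|=1,\,|w|<1\}$ is a torus in $S_v$. Its period is $(2\pi\ri)^2\varpi/v$, where $\varpi$ is the constant term of $\sum_n(H/v)^n$:
\begin{equation}
\varpi={}_3F_2\Big(\frac1h,\frac12,1-\frac1h;1,1;\sz\Big)\,,\qquad\sz=-\frac{J_c}{v^h}\,.
\end{equation}
This hypergeometric equation has a classical uniformization by $\Gamma_0(k)^+$, the extension of $\Gamma_0(k)$ by the Fricke involution $\tau\to-1/(k\tau)$ (see \cite{LY}). Its solutions are $\varpi,\tau\varpi,\tau^2\varpi$, and
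\begin{equation}
-v^h=J(\tau)\equiv\Big(\mathfrak f+\frac{J_c}{4\mathfrak f}\Big)^2\,,\qquad\mathfrak f=\bigg(\frac{\eta(\tau)}{\eta(k\tau)}\bigg)^{\frac{12}{k-1}}\,,\qquad\frac1{2\pi\ri}\frac{dv}{d\tau}=-\frac{\varpi\sqrt\mD}{hv}\,.\label{J}
\end{equation}
We write $q=e^{2\pi\ri\tau}$ and $y=\im\tau$, so that $J=q^{-1}+O(1)$. The positive $v$ axis is the line $\re\tau=\frac12$ descending from the cusp. The nodal surfaces, where $J=J_c$, correspond to the orbit of $\tau=\ri/\sqrt k$. The cusps are $v=\infty$ and, for $k=4$, also $v=0$.

Each real class $Z\in T$ now defines a real quadratic polynomial $\mP_Z$ through
\begin{equation}
\int_Z\Omega=(2\pi\ri)^2\,\frac\varpi v\,\mP_Z(\tau)\,,\qquad Z^2=\frac{\operatorname{disc}\mP_Z}\kappa\,.\label{period}
\end{equation}
The second relation holds for some constant $\kappa$ because $\Omega^2=0$ for all $\tau$. We will see that $\kappa=k/2$. The real $(1,1)$ class $e\in T$ with $e^2=-1$ has
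\begin{equation}
\mP_e(\xi)=\frac{\sqrt\kappa}{2y}(\xi-\tau)(\xi-\tau^*)\,.\label{e}
\end{equation}
Let $\Gamma\subset\Gamma_0(k)^+$ be the subgroup that fixes the function $v$. By (\ref{J}) and (\ref{period}), $e$ transforms under $\Gamma$ with the same sign $\chi$ as $\sqrt\mD$. This sign is $+1$ on $\Gamma_0(k)$ and $-1$ otherwise.

At $k=2$ the four monomials of $\omega H$ have product one, so $S_v$ is a fourfold cover of the mirror quartic. The transcendental lattice of the latter is $U\oplus\langle4\rangle$, with period vector $(1,-2\tau^2,\tau)$ \cite{Dolgachev,Hartmann}. This gives $\kappa=1$, and for the projection of an integral class
\begin{equation}
\mP_Z(\xi)=\tfrac14(2m\xi^2+n\xi+l)\,,\qquad m,n,l\in\mathbb Z\,.\label{integral}
\end{equation}

\subsection{Location of the Bethe vacua}

The period of a holomorphic curve vanishes. Therefore $\mP_\gamma(\tau)=0$ at $v=v_0$, and $\gamma=\pm\hN^{1/2}e$. Pairing with $\mathbb T$, whose polynomial is $1$, gives
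\begin{equation}
\hN=\kappa\,(C\cdot\mathbb T)^2\,y^2\,.\label{Ny}
\end{equation}

Now assume (\ref{positive}). For $x>0$ we have $0<z<1$ and $w=e^{\ri\vartheta}$, where $\vartheta=2\sum_i\arg\frac{a_i-x}{a_i+x}$ increases from zero. Some $|a_i|$ is at most one, so $\vartheta$ reaches $\pi$ at some $x\le1$. Evaluating (\ref{v0}) at $\vartheta=k\pi/4$ shows that $v_0$ is real and $v_0>k$.

In particular the vacuum is regular. For $k=4$, a common zero of $H_g$ and $v_0-c_0$ would have $x^2$ real and $c_\pm=0$. This would force $x^4=1$ and hence $v_0=0$.

Next, real values of $H$ on $|x|=|z|=|w|=1$ do not exceed $k$. For $k=2$ one has $\re H^2\le4$ there. For $k=4$ a nonzero real value requires $x^2=\pm1$. So $\mathbb T$ remains a torus along the ray from infinity down to $v_0$.

On $C$, the function $z$ is a Blaschke product for the right half-plane, and $w$ is one for the upper half-plane. Thus $C$ meets $\mathbb T$ only at $x=\ri$, and transversally. Equation (\ref{Ny}) becomes $y^2=\hN/\kappa$.

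To find $\kappa$ at $k=4$, take $N=1$, where $a_1=\omega$ and $v_0=8$. The function $-J(\tau+\frac12)=(\eta(\tau)/\eta(2\tau))^{24}$ equals $64$ at $\tau=\ri/\sqrt2$, so $\kappa=2$. In both cases a vacuum obeying (\ref{positive}) therefore sits at the complex multiplication point
\begin{equation}
\tau_\star=\frac12+\ri y_\star\,,\qquad y_\star=\sqrt{2\hN/k}\,.\label{taustar}
\end{equation}

\section{$\mM_{\mg,p}$ partition function of ABJM theory: evaluation}\label{sec:eval}

We will use two elementary facts about the Laplacian $\nabla^2=4y^2\partial_\tau\partial_{\tau^*}$.
\begin{itemize}
\item[(A)] Let $\nu(\tau)$ be a holomorphic family of linear forms on $T$ whose derivative annihilates the polynomial $(\xi-\tau)^2$. Put $\varphi=\nu((\xi-\tau)^2)$. Then (\ref{e}) gives $\nu(e)=-\frac\ri2\sqrt\kappa\,\sd\varphi$, where $\sd=\partial_\tau+\ri/y$. Hence $\Psi=\re\nu(e)$ solves $\nabla^2\Psi=2\Psi$.
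\item[(B)] A smooth solution of this equation vanishes if it transforms with $\chi$ and is $o(y^2)$ at each cusp. This is the maximum principle applied to $\Psi/(E(\tau)+E(k\tau))$.
\end{itemize}
Here $E$ is the positive solution invariant under $\mathrm{SL}(2,\mathbb Z)$, namely the Eisenstein series
\begin{equation}
E(\tau)=y^2+\frac{45\zeta(3)}{\pi^3y}+\frac{90}{\pi^3y}\sum_{n\ge1}\sigma_{-3}(n)(1+2\pi ny)\re q^n\,.\label{E}
\end{equation}

\subsection{Fibering operator}

Consider the real two-form
\begin{equation}
\mathfrak r(x,f,g)=\log|x|\Big(d\arg f\wedge d\arg g-\frac13\,d\log|f|\wedge d\log|g|\Big)+\text{cyclic}\,.
\end{equation}
It obeys $d\mathfrak r=-\re(d\log x\wedge d\log f\wedge d\log g)$. Its integral over $\mathbb P^1$ is Goncharov's Chow dilogarithm \cite{Goncharov}, which is multiplicative in each argument and vanishes if one argument is constant. With fixed signs, and for any rational function $\phi$,
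\begin{equation}
\begin{aligned}
\int\mathfrak r(x,x-a,x-b)&=\pm2\pi D_2(a/b)\,,\\
\int\mathfrak r(x,\phi,1-\phi)&=\pm2\pi\big[D_2(\phi(0))-D_2(\phi(\infty))\big]\,.
\end{aligned}\label{Chow}
\end{equation}
Comparison with (\ref{BW}) gives $\int_C\mathfrak r=\pm4\pi^2\log|\mF|$.

On each line of $S_v$ where one of $x,f,g$ is zero or infinite, a monomial in the other two is a root of unity. So $\mathfrak r$ has no residue there, and it defines a cohomology class on the complement of the conics. This class vanishes on $D_x,D_f,D_g$, since $\mathfrak r=0$ when an argument equals one. It also vanishes on $L_0$ and $L_\infty$, which change sign under a symmetry that preserves $\mathfrak r$. The symmetry is $(x,f)\to(-x,-f)$ for $k=2$ and $x\to-x$ for $k=4$. By (\ref{class}), therefore, $\int_C\mathfrak r=\pm\hN^{1/2}\int_e\mathfrak r$.

By Stokes' theorem, $\int_Z\mathfrak r=\re\nu(Z)$ for $Z\in T$, where $d\nu(Z)=\pm dv\int_Z\Omega$. This $\nu$ is holomorphic on the upper half-plane and satisfies the hypothesis of (A). As $v\to\infty$, equations (\ref{J}) and (\ref{period}) give
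\[
\varphi=\pm\frac{8\pi^3}{3\ri h}\tau^3+O(\tau^2)\,,\qquad\int_e\mathfrak r=\pm\frac{8\pi^3\sqrt\kappa}{3h}y^2+O(y)\,.
\]
At the cusp $v=0$ the periods grow only logarithmically, so $\nu$ has a limit and the growth is $O(y)$. The function $E(k\tau)-E(\tau)$ transforms with $\chi$ and has no $y^2$ term at that cusp. Fact (B) now yields
\begin{equation}
\log|\mF|=\pm y_\star\,\mathsf F_k(\tau)\,,\qquad\mathsf F_k(\tau)=\frac{\pi k^2}{24(k^2-1)}\big[E(k\tau)-E(\tau)\big]\,.\label{Fres}
\end{equation}
Under (\ref{positive}) the sign is $+$, since (\ref{BW}) is then positive and so is $\mathsf F_k(\tau_\star)$, by (\ref{E}).

\subsection{Handle-gluing operator}\label{sec:H}

\subsubsection{Reduction to a resultant}

Along $C$, equation (\ref{Hg}) and the symmetry $\iota'$ give
\begin{equation}
H_f=\frac P{x\sB}\,,\qquad H_g=\frac R{x\sA}\,,
\end{equation}
where $P$ and $R$ are polynomials of degree $N+1$ in $X=x^2$. Their leading coefficients have modulus $\ell$, with $\ell=2$ for $k=2$ and $\ell=2|v_0|^{1/2}$ for $k=4$. Moreover
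\begin{equation}
|R(0)|=\ell\alpha^2\,,\qquad\prod_i|R(a_i^2)|=2^N\alpha r_A^2\,,\qquad\prod_j|P(b_j^2)|=2^N\beta r_B^2\,.\label{values}
\end{equation}
They are coprime, because a common zero would be a critical point of $H$.

Let $V$ denote the modulus of a Vandermonde determinant. By (\ref{blocks}), $|\mH|$ is $r/(V(a)V(b))^2$ times the modulus of the Jacobian of the $\log\Pi_{r,i}$ with respect to $(a,b)$. We factor this Jacobian into four linear maps and record the modulus of each determinant.
\begin{enumerate}
\item A variation of the roots gives $\delta\log f=xp_1/\sA$ and $\delta\log g=xp_2/\sB$, where $p_1,p_2$ have degree less than $N$ in $X$. The determinant is $4^NV(a^2)V(b^2)$.
\item Since $\delta H=(Pp_1+Rp_2)/(\sA\sB)$, we map $(p_1,p_2)$ to $Pp_1+Rp_2$ modulo $\sA\sB$. The determinant is $|\mY\Res(P,R)|$, where $\Res$ is the resultant and
\begin{equation}
\mY=\frac1{2\pi\ri}\sum_{H_g=0}\oint\frac{dx}{xH_fH_g}\,.\label{Y}
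\end{equation}
To see this, solve $P\tilde p_1+R\tilde p_2=\sA\sB$ in degree at most $N$, and complete a basis for the Sylvester map by $(\tilde p_1,\tilde p_2)$ and $(0,X^N)$. The determinant is then $\Res(P,R)$ times the sum of the residues of $\tilde p_1/R$, and that sum is $\mY$.
\item We pass to the residues of $\delta H$ in $X$. The determinant is $1/(rV(a^2)V(b^2))$.
\item By (\ref{H}), the residue at $a_i^2$ is $2a_i\,\delta\log\Pi_{1,i}/f'(a_i)$ up to a phase, and similarly at $b_j^2$. The last determinant is thus $(V(a)V(b))^2/(4^N\alpha\beta r_Ar_B)$.
\end{enumerate}
Multiplying, we obtain
\begin{equation}
|\mH|=|\mY|\,\mR\,,\qquad\mR=\frac{|\Res(P,R)|}{\alpha\beta\,r_Ar_B}\,.\label{HYR}
\end{equation}

The factor $\mY$ is the derivative of a period. Move $C$ into $S_{v_0+\delta v}$ at fixed $(x,g)$ inside small discs around the zeros of $H_g$, and at fixed $(x,f)$ outside. These holomorphic pieces do not contribute to $\int\Omega$. The cylinders joining them have width $\delta\log f=\delta v/H_f$ and contribute $\pm2\pi\ri\,\mY\,\delta v$. Equations (\ref{height}), (\ref{J}) and (\ref{period}) then give
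\begin{equation}
|\mY|^2=\frac{32\hN}{k\,|\mD(v_0)|}\,.\label{Yres}
\end{equation}

\subsubsection{The resultant as a Green's function}

To compute $\mR$, we use $C$ to build a function of $v$ with a logarithmic singularity at $v_0$. Its finite part will determine $\mR$.

A higher Chow cycle is a sum $\Xi=\sum(Y_i,\phi_i)$ of curves equipped with rational functions, such that $\sum\operatorname{div}\phi_i=0$. Its real regulator on a $(1,1)$ class is $\langle\Xi,e\rangle=\sum\int_{Y_i}e\log|\phi_i|$. We use the standard theorem that an algebraic family of such cycles defines an admissible higher normal function \cite{KLM,DK25}. In our setting it says two things. First, $\langle\Xi,e\rangle=\re\nu(e)$ locally, with $\nu$ as in (A). Second, at a cusp $\varphi$ is at most quadratic in $\tau$ up to exponentially small terms, so $\langle\Xi,e\rangle=O(y)$.

Let $Y_v\subset S_v$ be the curve $f=A/\bar A$. By (\ref{BAE}), on this curve $c_-=BB'/(x^{k/2}\sA)$ and $c_+=\bar c_-$, where $B'$ is a polynomial of degree $N+k$. The equation of $Y_v$ is
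\begin{equation}
c_+(g-g_1)(g-g_2)=(v-v_0)g\,,\qquad g_1=\frac B{\bar B}\,,\qquad g_2=(-1)^{k/2}\frac{B'}{\bar B'}\,.\label{Yv}
\end{equation}
At $v=v_0$ it splits into $C$ and a second curve $C'$. By (\ref{Yv}), the function
\begin{equation}
\phi=x^{k/2}\,\frac{\bar B\,(g-g_1)}{\bar B'(g-g_2)}
\end{equation}
has the following zeros and poles on $Y_v$ for $v\neq v_0$:
\begin{itemize}
\item on $f=0,\infty$, a simple zero and a simple pole over each zero of $\sA$, which $\iota$ exchanges;
\item on $g=0$ those of $B/B'$, and on $g=\infty$ those of $\bar B/\bar B'$;
\item zeros of order $2$ on $L^+_{0,\infty}$ and of order $k-2$ on $L^-_{0,\infty}$.
\end{itemize}
We therefore obtain a cycle
\begin{equation}
\begin{aligned}
\Xi_v={}&(Y_v,\phi)+\iota(Y_v,\phi)+\Big(\{g=0\},\frac{B'}{x^{k/2}B}\Big)+\Big(\{g=\infty\},\frac{\bar B'}{x^{k/2}\bar B}\Big)\\
&+\big(L^+_{0,\infty},(f-f^{-1})^{-2}\big)+\big(L^-_{0,\infty},(f-f^{-1})^{2-k}\big)+\Big(\text{conics},\frac{(1+t^2)^{k/2}}{t^2}\Big)\,.
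\end{aligned}\label{Xi}
\end{equation}
Here $\{g=0\}$ and $\{g=\infty\}$ each denote two lines. The coordinate $t$ on a conic is $0$ on $L^+$, $\infty$ on $L^-$, and $\pm\ri$ on those lines.

Let $\Psi=\langle\Xi_v,e\rangle$. It is smooth in $\tau$ at the nodal surfaces, because the family has a simultaneous resolution over the $\tau$-plane and $\phi$ is invertible near the nodes. Its only singularity is at $v_0$. There (\ref{Yv}) gives $\phi\simeq(v-v_0)\phi_C$ on $C$ and $\phi\simeq(v-v_0)^{-1}\phi_{C'}$ on $C'$, where up to signs
\begin{equation}
\phi_C=\frac{x^2\sA\sB}{R^2}\,,\qquad\phi_{C'}=\frac{x^{k-2}R^2}{\sA\sB'}\,,\qquad\sB'=B'\bar B'\,.\label{phiC}
\end{equation}
Let $\Xi_0$ be the cycle (\ref{Xi}) with $(Y_v,\phi)$ replaced by $(C,\phi_C)+(C',\phi_{C'})$. The class of $Y_v$ is algebraic for all $v$, so $C'$ projects to $-\gamma$. Choosing the sign $\gamma=\hN^{1/2}e$, we find
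\begin{equation}
\Psi=-2\hN^{1/2}\log|v-v_0|^2+\langle\Xi_0,e\rangle+o(1)\,.
\end{equation}
By (B), $\Psi$ is $-2\hN^{1/2}$ times the higher Green's function
\begin{equation}
G_2(\tau',\tau)=-2\sum_{M\in\Gamma}\chi(M)\,Q_1\big(\cosh d(\tau',M\tau)\big)\,.
\end{equation}
Here $\tau'$ and $\tau$ correspond to $v$ and $v_0$, $d$ is the hyperbolic distance, and $Q_n$ is the Legendre function of the second kind. Comparing finite parts,
\begin{equation}
\langle\Xi_0,\gamma\rangle=-2\hN\,\mG(\tau)\,,\qquad\mG(\tau)=\lim_{\tau'\to\tau}\Big[G_2(\tau',\tau)-\log|v(\tau')-v(\tau)|^2\Big]\,.\label{finite}
\end{equation}

Both sides can be evaluated. The class $\gamma$ is algebraic, and appendix \ref{app:reg} shows that
\begin{equation}
\langle\Xi_0,\gamma\rangle=4\log\frac{\mR}{2\,\ell^{1+k/4}}\,.\label{regR}
\end{equation}
Appendix \ref{app:Green} shows that
\begin{equation}
\mG=-\frac23\big(\log|\mD|+G_3\big)\,,\qquad G_3(\tau)=-2\sum_{M\in\Gamma_0(k)^+}Q_2\big(\cosh d(M\tau,\ri/\sqrt k)\big)\,.\label{Robin}
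\end{equation}
Combining these with (\ref{HYR}) and (\ref{Yres}), every regular vacuum has
\begin{equation}
\begin{aligned}
\log|\mH|&=y_\star^2\,\mathsf H_k(\tau)+\frac12\log\frac{2^9\hN}{|J(\tau)-J_c|}\,,\\
\mathsf H_k(\tau)&=\frac k6\Big[\log\big|J^{k/2-1}(J-J_c)\big|+G_3(\tau)\Big]\,.
\end{aligned}\label{Hres}
\end{equation}

\subsection{Level one}\label{sec:one}

We now map the principal vacuum at $k=1$ and rank $N$ to a vacuum at $k=2$ and rank $2N+1$. Quantities of the latter carry a tilde. With $F=\omega f^2$ and $G=g^2/\omega$, the argument leading to (\ref{v0}) shows that
\begin{equation}
K=x\Big(\frac1{FG}-FG\Big)-\frac1x\Big(\frac FG+\frac GF\Big)+2(F+G)+2\ri\Big(\frac1F-\frac1G\Big)
\end{equation}
takes a constant value $v_0$. Define
\begin{equation}
\begin{aligned}
n_1&=G-F-\ri x-xFG\,,&n_2&=G+F+\ri x-xFG\,,&\tilde f&=-\ri f^2n_2/n_1\,,\\
n_4&=G-F-\ri x+xFG\,,&n_3&=G+F-\ri x-xFG\,,&\tilde g&=-\ri g^2n_3/n_4\,.
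\end{aligned}\label{double}
\end{equation}
Substitution gives the identity $H(x,\tilde f,\tilde g)=K$, with $H$ the level-two function in (\ref{H}).

On the vacuum, put $\Theta=n_2\bar A/g$ and $\Lambda=n_3\bar B/f$. Using $K=v_0$ and $n_2-n_3=2\ri x$, we find
\begin{equation}
\Theta^2=x(4\omega\bar A^2-\lambda A^2)\,,\qquad\lambda=v_0+2\ri x-\frac2x\,,\qquad\Theta B-\Lambda A=2\ri x\bar A\bar B\,.\label{Theta}
\end{equation}
So $\Theta$ is a polynomial of degree $N+1$, and $\Lambda$ is its complex conjugate. Moreover $\tilde f=A\Theta/(\bar A\bar\Theta)$ and $\tilde g=B\Lambda/(\bar B\bar\Lambda)$.

The new roots obey (\ref{positive}). For $x>0$ we have $G=F^*$, so $\im n_2>0$ and $\re n_1<0$. As $x$ runs from $0$ to $\infty$, $\arg n_2$ goes from $0$ to $\frac{3\pi}4$ and $\arg n_1$ goes from $\frac{3\pi}2$ to $\frac{5\pi}4$. Hence $\arg\tilde f$ grows by $(2N+1)\pi$, which places all $2N+1$ zeros of $A\Theta$ in the upper half-plane. By (\ref{Theta}) they are permuted by $x\to\ri/x$, so they lie in the first quadrant.

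These zeros are simple. At a multiple zero, $H=v_0$ would force $d\log\tilde g/d\log x=1$, whereas this derivative has negative imaginary part throughout the quadrant. The level-two results therefore apply, at the point $\tau_\star$ given by (\ref{taustar}) with $k=1$.

To relate the fibering operators, let $\phi$ run over $n_3/n_2$, $n_1/n_3$, $n_4/n_1$ and $-n_2/n_4$. Then $1-\phi$ equals $2\ri x/n_2$, $2F/n_3$, $-2xFG/n_1$ and $2G/n_4$ respectively. In the exterior square of the multiplicative group, modulo $x$ and constants,
\begin{equation}
\tilde f\wedge\tilde g=4\,f\wedge g+\sum_\phi\phi\wedge(1-\phi)\,.\label{wedge}
\end{equation}
The values $\phi(0)$ and $\phi(\infty)$ do not depend on $N$. By (\ref{Chow}), neither does $\log|\tilde\mF|-4\log|\mF|$, and we may evaluate it at $N=0$, where $\tilde a_1=\omega$. The handle-gluing operators are compared in appendix \ref{app:one}. The outcome is
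\begin{equation}
\log|\mF|=\frac14\log|\tilde\mF|-\frac{D_2(\ri)}{2\pi}\,,\qquad|\mH|=2^{3/2}\,|\tilde\mY|\,\tilde\mR^{1/4}\,,\label{oneToTwo}
\end{equation}
where $D_2(\ri)$ is Catalan's constant.

\subsection{The exact partition function}

Let $N\ge1$, $\hN=N-\frac k{24}+\frac2{3k}$, $y=\sqrt{2\hN/k}$ and $\tau=\frac12+\ri y$. For $k=2,4$, the principal vacuum contributes
\begin{equation}
\boxed{\;\re\log Z_{\mM_{\mg,p}}=p\,y\,\mathsf F_k(\tau)+(\mg-1)\bigg[y^2\,\mathsf H_k(\tau)+\frac12\log\frac{2^9\hN}{|J(\tau)-J_c|}\bigg]\;}\label{main}
\end{equation}
with $J$, $\mathsf F_k$ and $\mathsf H_k$ defined in (\ref{J}), (\ref{Fres}) and (\ref{Hres}). For $k=1$, in terms of the level-two functions, it contributes
\begin{equation}
\boxed{\;\re\log Z_{\mM_{\mg,p}}=p\bigg[\frac y4\mathsf F_2(\tau)-\frac{D_2(\ri)}{2\pi}\bigg]+(\mg-1)\bigg[\frac{y^2}4\mathsf H_2(\tau)+\frac12\log\frac{2^{37/4}\hN}{|J(\tau)-256|}\bigg]\;}\label{main1}
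\end{equation}
The instanton expansion is the expansion in $q=-e^{-2\pi y}$. It follows from (\ref{E}) and from the series derived in appendix \ref{app:Green},
\begin{equation}
G_3=-\frac{d_0\,\zeta(3)}{\pi^2y^2}+\sum_{n\ge1}\frac{d_n}{n^3}\bigg(1+\frac3{2\pi ny}+\frac3{(2\pi ny)^2}\bigg)\re q^n\,.\label{G3}
\end{equation}
Here $d_0=\frac{63}4$ for $k=2$ and $d_0=\frac{21}4$ for $k=4$. The other $d_n$ are the coefficients of a meromorphic modular form of weight six. With $\sz=J_c/J$,
\begin{equation}
\sum_{n\ge1}d_nq^n=\begin{cases}-\dfrac{\sz(5+3\sz)\,\varpi^3}{8(1-\sz)^{3/2}}=-32\,(5q+2528q^2+547524q^3+\cdots)&(k=2)\\[1em]-\dfrac{\sz(1+\sz)\,\varpi^3}{2(1-\sz)^{3/2}}=-32\,(q+160q^2+9972q^3+\cdots)&(k=4)\end{cases}\,.\label{dn}
\end{equation}
The series converges for $y>1/\sqrt2$ and $y>1/2$ respectively, which covers every $N\ge1$. We add several comments.

\begin{itemize}
\item Dropping the exponentials gives
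\begin{equation}
\begin{aligned}
\log|\mF|&\simeq\frac{\pi\sqrt{2k}}{12}\hN^{3/2}+c_\mF\,,\\
\log|\mH|&\simeq\frac{\pi\sqrt{2k}}3\Big(\hN^{3/2}-\frac3k\hN^{1/2}\Big)+\frac12\log\hN+c_\mH\,,
\end{aligned}\label{pert}
\end{equation}
which is the universal-twist formula of \cite{Hong}. The constants, and the coefficient of $e^{-2\pi y}$ in $\log|\mH|$, are
\[
\renewcommand\arraystretch{1.5}
\begin{array}{c|c|c|c}
k&c_\mF&c_\mH&\text{first instanton}\\\hline
1&-\frac{5\zeta(3)}{16\pi^2}-\frac{D_2(\ri)}{2\pi}&\frac{37}8\log2-\frac{21\zeta(3)}{16\pi^2}&26y^2+\frac{20y}\pi+\frac{10}{\pi^2}-76\\
2&-\frac{5\zeta(3)}{4\pi^2}&\frac92\log2-\frac{21\zeta(3)}{4\pi^2}&104y^2+\frac{80y}\pi+\frac{40}{\pi^2}-76\\
4&-\frac{3\zeta(3)}{2\pi^2}&\frac92\log2-\frac{7\zeta(3)}{2\pi^2}&32y^2+\frac{32y}\pi+\frac{16}{\pi^2}-20
\end{array}
\]
These refer to a single vacuum. The index in \cite{Hos2} includes a further factor $k$ from its $\mathbb Z_k$ images.

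\item By (\ref{E}), the coefficient of $p$ is exactly $1/2\pi$ times the superpotential conjectured in equations (10)--(12) of \cite{Hos1}, constants included. That conjecture is thereby proved.

\item The coefficient of $\mg-1$ is new. Every instanton sector is quadratic in $y$, as observed to finite order in \cite{Hos2}. The generating function left unidentified there encodes the coefficients of $y^2$. Up to normalization, these are the Fourier coefficients of $\log[J^{k/2-1}(J-J_c)]+\sum_nd_nq^n/n^3$, with the level-two expression also applying to $k=1$.

\item Rank one provides a check of $\mH$, whose value there was not used above. Directly from (\ref{blocks}), $|\mH|=2k^2$ at $N=1$. For $k=1$ we have $y^2=\frac{13}4$. Equation (\ref{pert}) then gives $0.6928946$ and the first instanton adds $0.0002527$, to be compared with $\log2=0.6931472$.
\end{itemize}

\section{Comments on holography}\label{sec:holo}

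The terms of order $N^{3/2}$, $N^{1/2}$ and $\log N$ in (\ref{pert}) were compared with supergravity on AdS-Taub-Bolt in \cite{TW,Hong}. At $k=1,2,4$ the field theory side of that comparison is now derived. Equations (\ref{main}) and (\ref{main1}) further predict every multi-instanton correction around this background, whereas the bulk calculation of \cite{BGPS} reaches the one-instanton term of the TTI.

Equations (\ref{Fres}) and (\ref{Hres}) also hold for the other regular vacua. At $k=2$, (\ref{height}) and (\ref{integral}) show that each of them lies at a point with
\begin{equation}
2m\tau^2+n\tau+l=0\,,\qquad n^2-8ml=-4(4N+1)\,.
\end{equation}
The integer $m>0$ is necessarily odd, and $\im\tau=\hN^{1/2}/m$. The principal vacuum has $m=1$. In the variables $\omega a_i,\omega b_j$ the Bethe equations have rational coefficients, so every Galois conjugate of $J(\tau_\star)$ is realized by a regular vacuum. At fixed $m$ and large $N$, such a vacuum contributes
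\begin{equation}
\re\log Z_{\mM_{\mg,p}}=\frac\pi6\hN^{3/2}\bigg[\frac{4(\mg-1)}m\pm\frac p{m^2}\bigg]+O(N^{1/2})\,.
\end{equation}
When $m$ divides $p$, this is $1/m$ times the value for a bolt of degree $p/m$. It suggests a $\mathbb Z_m$ quotient of the bulk along the fiber, like the quotients proposed for the ADHM index in \cite{PZZ}. We have not constructed these backgrounds.

\section{Discussion}\label{sec:disc}

At the universal twist and $k=1,2,4$, the ABJM Bethe equations describe rational curves on a pencil of K3 surfaces. The shifted rank is a self-intersection number, and the fibering and handle-gluing operators are computed by regulators. This explains the modular structure seen in \cite{Hos1,Hos2} and completes it. Several questions remain.

For larger even $k$, the analogue of (\ref{H}) evaluates to a Laurent polynomial in $x$ with several free coefficients. The K3 pencil is then replaced by a family of elliptic surfaces with several moduli. This indicates why the three levels are special, but we have not solved the general case. Nor have we derived the formula of \cite{Hong} for general $\Delta_a$, where we know no conserved quantity.

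The full sum (\ref{Z}) also requires the phases of $\mF$ and $\mH$ and the contributions of non-regular vacua. The phases should be accessible through the complex versions of the regulators used here.

\appendix

\section{Evaluation of the regulator}\label{app:reg}

For a divisor $Z$ on $S_{v_0}$, write $[Z]=\exp\langle\Xi_0,Z\rangle$. If $Z$ is in general position, the Poincar\'e-Lelong formula expresses $[Z]$ as the product of the $|\phi_i|$ over the points of $Z\cap Y_i$.

If $Z$ is itself a component of $\Xi_0$, we displace it along a meromorphic normal field $n$. Near a point with coordinate $s$, let $\phi_Z\simeq cs^m$ and $n\simeq s^jn_0$. After a displacement by $\epsilon n_0$, the functions on the other components take the total value $c'\epsilon^{-m}$ at the nearby intersections. The point then contributes $|c^jc'|$.

\paragraph{The curve $C$.} Use the field $\delta\log f=\epsilon H_g$, $\delta\log g=-\epsilon H_f$. It has no zeros, and it has simple poles at $x=0,\infty$. Put $U=v_0-c_0$. There are four kinds of points, and equalities in this list hold in modulus.
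\begin{itemize}
\item At $R=0$ the curve meets $C'$. Since $g_2/g_1=(U-H_g)/(U+H_g)$, the displaced intersection has $H_g=\epsilon UH_f/2$. There $4\sB\sB'=x^kU^2\sA^2$, so $\phi_{C'}=\epsilon^2P^2/(X\sA\sB)$.
\item At $B=0$ it meets $\{g=0\}$. The displaced intersection has $\sB=\epsilon P/x$, and the function on the line equals $R/(\epsilon P)$. The points $\bar B=0$ give the same value.
\item At $\sA=0$ it meets $\iota C'$. The displaced intersection has $\sA=\epsilon R/(2x)$. There $4\sB\sB'=x^{k-2}R^2$, so $\phi_{C'}=8x\sB/(\epsilon R)$.
\item At $x=0$ it meets $L_0^+$, with $j=-1$, $c=\beta^2/(\ell\alpha)^2$ and $c'=1/(2\ell)^2$. The contribution is $\alpha^2/(4\beta^2)$. The point $x=\infty$ gives $\frac14$.
\end{itemize}
Taking products over roots in $X$ and using (\ref{values}),
\begin{equation}
[C]=\frac{\alpha^2}{16\beta^2}\,\bigg|\prod_{R=0}\frac{P^2}{X\sA\sB}\prod_{\sB=0}\frac RP\prod_{\sA=0}\frac{8x\sB}R\bigg|^2=\Big(\frac\mR{2\ell}\Big)^4\frac{r^2}{r_A^4}\,.
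\end{equation}
By symmetry, $[\iota C]=[C]$.

\paragraph{The fibers.} Since $\phi_C\phi_{C'}=\pm x^k\sB/\sB'$, we have $[D_x]=1$.

For $D_f$, take the fiber $f=\epsilon$ with $\epsilon\to0$. The curves $C,C'$ and their images give $\prod_{\sA=0}|x^k\sB/\sB'|^2=r^4/r_A^8$, because $|\sB\sB'|=|x^k\bar A^4|$ at $x=a_i$. The lines $g=0$ give $(\alpha/\beta)^{2k}\epsilon^{-k}$, the lines $g=\infty$ give $\epsilon^{-k}$, and the lines $L^\pm_{0,\infty}$ give $\epsilon^{2k}$.

For $D_g$, take $g=\epsilon$. Then $|\phi_C|=|\epsilon x^k\sA/B'^2|$ near the zeros of $B$, and $|\phi_{C'}|=|B^2/(\epsilon\sA)|$ near those of $B'$. The resultant of $B$ and $B'$ cancels, and the lines $L^\pm_{0,\infty}$ again give $\epsilon^{2k}$. Altogether,
\begin{equation}
[D_f]=\frac{r^4}{r_A^8}\Big(\frac\alpha\beta\Big)^{2k}\,,\qquad[D_g]=\frac{r^4}{r_A^8}\Big(\frac\beta\alpha\Big)^{2k}\,.
\end{equation}

\paragraph{The lines.} Displace $L_0^\pm$ along $\partial_x$ at fixed $f$. Near the conic at $f=0$, equation (\ref{Hg}) gives $|t|^{\pm1}\simeq|x/(\ell f)|$. So each of the two conics contributes $\ell^2$ to $[L_0^+]$ and $\ell^{k-2}$ to $[L_0^-]$. By (\ref{phiC}), $C$ and $\iota C$ each contribute $\beta^2/(\ell\alpha)^2$ to $[L_0^+]$, while $C'$ and $\iota C'$ each contribute $(\ell\beta/\alpha)^2$ to $[L_0^-]$. Thus $[L_0]=\ell^{-2k}$, and likewise $[L_\infty]=\ell^{-2k}$.

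Inserting these values into (\ref{class}), the factors $r$ and $r_A$ cancel. We are left with $[\gamma]^2=(\mR/2\ell)^8\,\ell^{-2k}$, which is (\ref{regR}).

\section{Green's functions}\label{app:Green}

Identities of the type (\ref{Robin}), for Green's functions without a character, were obtained by Zhou \cite{Zhou}. We derive the version needed here.

\paragraph{Local structure.} A real solution of $\nabla^2\Psi=2\Psi$ is locally $\re\sd\varphi$ with $\varphi$ holomorphic, and $\varphi'''=2y^{-2}\partial_\tau(y^2\partial_\tau\Psi)$ has weight four. In two variables this gives
\[
G_2=\re\big[\sd\sd'\varphi_1(\tau,\tau')+\sd\sd'^*\varphi_2(\tau,\tau'^*)\big]\,.
\]
Differentiate $\varphi_2$ three times in each argument. By covariance, the term $Q_1$ yields a multiple of $(\tau-\tau'^*)^{-4}$, so the sum over $\Gamma$ is a cusp form of weight four and character $\chi$. Such a form is $\rho(v)\,dv^2/\sqrt\mD$ with $\rho$ entire and vanishing at infinity, so it is zero. Therefore $\varphi_2$ can be absorbed into $\varphi_1$.

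Since $\sd\sd'(\tau-\tau')^2=-2\cosh d$, the function $G_2+\re\sd\sd'[(\tau-\tau')^2\log(v-v')]$ is single-valued and bounded near the diagonal. It therefore equals $\re\sd\sd'\varphi_1$ for a regular $\varphi_1$. On the diagonal, with $\varphi(\tau)=\varphi_1(\tau,\tau)$,
\begin{equation}
\mG=\frac13\re\Big(\varphi''+\frac{3\ri}y\varphi'-\frac3{y^2}\varphi\Big)+\text{harmonic}\,.
\end{equation}
The first term has eigenvalue $6$. So $\mG=\mG_0+\mG_6$, where $\mG_6=\frac16\nabla^2\mG$ has eigenvalue $6$, $\mG_0$ is harmonic, and both are $\Gamma$-invariant.

\paragraph{Singularities.} Let $\sw$ be the disc coordinate centered at a nodal point, and let $\varrho$ be the distance from that point. The identity in $\Gamma$ contributes $-\log|dv/d\tau|^2$ to the singular part of $\mG$. The involution fixing the point contributes $2Q_1(\cosh2\varrho)$. Up to smooth terms,
\begin{equation}
\mG=-2\cosh^2\!\varrho\,\log|\sw|^2=-\frac23\log|\sw|^2+\frac83Q_2(\cosh\varrho)\,.
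\end{equation}
These are the singularities of $-\frac23\log|\mD|$ and $-\frac23G_3$ respectively.

At a cusp with local parameter $s=e^{2\pi\ri\tau/h}$, the Fourier expansion \cite{GZ} gives $G_2=\log|1-s'/s|^2+\frac23\log|s|+O(y^{-2})$ as $\tau'\to\tau$. Hence $\mG=\frac23\log|s|-\log|v|^2+O(y^{-2})$. It follows that $\mG_6$ decays at the cusps, while $\mG_0+\frac23\log|\mD|$ is bounded and tends to zero at $v=\infty$. The maximum principle now proves (\ref{Robin}).

\paragraph{Fourier expansion.} The shape of (\ref{G3}) is that of a decaying solution of $\nabla^2G_3=6G_3$. The zero mode is $-\frac{4\pi}5y^{-2}\sum(\im M\tau_c)^3$, where $\tau_c=\ri/\sqrt k$ and $M$ runs over $\Gamma_0(k)^+$ modulo translations \cite{GZ}. In terms of the analogous sum $\mathcal E$ for $\mathrm{SL}(2,\mathbb Z)$, this sum is $\frac29\mathcal E(\ri\sqrt2)$ for $k=2$ and $\frac19\mathcal E(\ri)$ for $k=4$. The Epstein zeta values
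\[
\mathcal E(\ri\sqrt2)=\frac{2835\,\zeta(3)}{32\pi^3}\,,\qquad\mathcal E(\ri)=\frac{945\,\zeta(3)}{16\pi^3}
\]
then give $d_0$.

Three Maass raising operators turn $G_3$ into the invariant cubic differential $\sum_{n\ge1}d_nq^n(d\log q)^3$. It vanishes at the cusps. Near $\tau_c$ we have $G_3=-4Q_2(\cosh\varrho)$ plus a smooth function, so by rotation invariance its polar part is $8(d\sw/\sw)^3$. It therefore equals
\begin{equation}
-\frac{1-b+b\,\sz}{\sz^2(1-\sz)^3}\,d\sz^3
\end{equation}
for some constant $b$. The ratio of the local solutions of the hypergeometric equation at $\sz=1$ gives $\sw\propto\sqrt{1-\sz}\,[1+\mu(1-\sz)+\cdots]$, with $\mu=\frac{13}{48}$ for $k=2$ and $\mu=\frac14$ for $k=4$. Matching the double pole gives $b=2-6\mu$, that is $\frac38$ and $\frac12$. With $d\log\sz/d\log q=\varpi\sqrt{1-\sz}$, this is (\ref{dn}).

\section{Resultants at level one}\label{app:one}

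Here $\alpha=\beta=1$ and $r_A=r_B$, and the same holds with tildes. The leading and constant coefficients of $\Theta$ and $\Lambda$ have modulus $\sqrt2$. Let $\mathsf s=\prod_i|\bar\lambda(a_i)|$, which is nonzero because $\bar\Theta$ has no zero in the first quadrant.

\paragraph{Level one.} Near $x=a_i$,
\[
K=-\frac{(G-\ri x)^2}{xFG}+2G-\frac{2\ri}G+O(F)\,,
\]
so on the vacuum the first term tends to $\bar\lambda(a_i)$. Hence $K_f(a_i)=-2\bar\lambda(a_i)$, and the residue in step 4 of subsection \ref{sec:H} acquires a factor $2|\bar\lambda(a_i)|^{1/2}$. Also $K_g=-2n_1n_2/(xFG)$, so $|R|=2|\Theta\bar\Theta|$ and $|P|=2|\Lambda\bar\Lambda|$. The other steps are unchanged and give
\[
|\mH|=\frac{|\mY\Res(P,R)|}{4^N\,\mathsf s\,r_A^2}\,.
\]
The map (\ref{double}) is regular along the curve, since $\Theta$ and $\bar\Theta$ are coprime and $\mathsf s\neq0$. By (\ref{wedge}) it pulls $\tilde\Omega$ back to $4\Omega$. The period derivatives are thus related by $\mY=\tilde\mY/4$.

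From (\ref{Theta}) and the value of $K_f(a_i)$,
\begin{equation}
\prod_{\Theta=0}|A|^2=2^Nr_A^2\,,\qquad\prod_{\Theta=0}|\bar A|^2=2^{-N}r_A^2\,\mathsf s\,,\qquad\prod_{\Lambda=0}|\sA|=2^{-N}r\,\mathsf s\,.\label{prods}
\end{equation}
At $\Lambda=0$, the last equation in (\ref{Theta}) and $n_3-n_1=2F$ give $|\Theta\bar\Theta|=4|x\sA\bar B^2/B^2|$. Therefore $\prod_{\Lambda=0}|\Theta\bar\Theta|=2^{2-N}r\mathsf s^2$ and $|\Res(P,R)|=2^{2N+5}r\mathsf s^2$. We conclude that
\begin{equation}
|\mH|=8\,|\tilde\mY|\,\frac{r\,\mathsf s}{r_A^2}\,,\qquad\tilde r=2^{1-4N}r^4\mathsf s^4\,.\label{H1}
\end{equation}

\paragraph{Level two.} Put $\Sigma=v_0^2+4(X-X^{-1})$, so that
\begin{equation}
\lambda\bar\lambda=\Sigma+8\ri\,,\qquad\lambda\bar\Theta^2-4\omega\Theta^2=x\bar A^2(\Sigma-8\ri)\,.\label{Sigma}
\end{equation}
Let $\mathsf t$ be the product of $|\Theta|$ over the four solutions $x$ of $\Sigma=8\ri$. We have $\prod_{\lambda=0}|\bar A|=2^{-N}\mathsf s$, and hence $\prod_{\Theta=0}|\lambda|=4\mathsf s$. Evaluating (\ref{Sigma}) at $\Theta=0$ then gives $\prod_{\Theta=0}|\bar\Theta|^2=2^{N-2}r_A^2\mathsf t$. Together with (\ref{prods}),
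\begin{equation}
\tilde r_A^2=2^{-2N-3}r_A^8\,\mathsf s^2\,\mathsf t\,.\label{rA}
\end{equation}

At level two, $H_g=0$ implies $g^2=c_-/c_+$, and then (\ref{Hg}) gives $v_0^2H_f^2=\Sigma^2+64$. At the zeros of $\tilde\sB$ we have $H_g=\pm v_0$, and at $\Sigma=\mp8\ri$ we have $|H_g|=2|\tilde f\pm\tilde f^{-1}|$. Multiplying $\tilde P^2$ over the zeros of $\tilde R$ therefore gives
\begin{equation}
|\Res(\tilde P,\tilde R)|^2=\frac{2^{8N+10}\,\tilde r^2}{v_0^2}\prod_\pm\prod_{\Sigma=\mp8\ri}\frac{|A^2\Theta^2\pm\bar A^2\bar\Theta^2|}2\,,
\end{equation}
where each inner product runs over two values of $X$. For the upper sign we may take $\lambda=0$. Each factor is then $|v_0x\bar A^4|$, and their product is $2^{-4N}v_0^2\mathsf s^4$. For the lower sign, (\ref{Sigma}) turns each factor into $|\Theta\bar\Theta|^2/|8x|$, and their product is $\mathsf t^2/64$.

Hence $|\Res(\tilde P,\tilde R)|=2^{2N+2}\,\tilde r\,\mathsf s^2\mathsf t$. With (\ref{H1}) and (\ref{rA}) this gives $\tilde\mR=64\,(r\mathsf s/r_A^2)^4$, which proves the second equation in (\ref{oneToTwo}).

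\end{document}
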